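# A short proof of the existence criterion for the metric-restricted inverse design problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Lewicka and Pakzad proved that the equation $(\nabla\xi)^TG(x)\nabla\xi=\tilde G(x)$ is equivalent to a system of total differential equations for $w=\nabla\xi$. We derive both directions of this theorem from one product-rule identity on the given domain. The identity shows that the system says exactly that $w$ is curl-free and $w^TGw$ is parallel for $\tilde G$. The image domain plays no role, and the injectivity hypotheses are unnecessary. We also give short proofs of their algebraic and variational existence criteria.

## 1. The theorem and its history

Let $\Omega\subset\mathbb R^n$ be open and connected. Let $G,\tilde G$ be fields of symmetric positive definite matrices on $\Omega$, smooth unless stated otherwise. The metric-restricted inverse design problem [ALP] asks for a map $\xi:\Omega\to\mathbb R^n$ with

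$$(\nabla\xi)^T\,G\,\nabla\xi=\tilde G. \tag{P}$$

Here $G$ is evaluated at $x$, not at $\xi(x)$, so the target metric is not known in advance.

Write $\tilde\Gamma^m_{ij}$ for the Christoffel symbols of $\tilde G$, and sum over repeated indices. For an invertible matrix $w$ with columns $w_i$ and inverse $W$, define vectors $f_{ij}=f_{ji}$ by

$$f^s_{ij}(x,w)=w^s_m\tilde\Gamma^m_{ij}-\tfrac12G^{sm}\Big(w_i^p\,\partial_jG_{mp}+w_j^p\,\partial_iG_{mp}-w_j^pw_i^q\,\partial_tG_{pq}\,W^t_m\Big). \tag{1}$$

The system introduced in [ALP] is

$$w^TGw=\tilde G, \tag{S1}$$

$$w=\nabla\xi, \tag{S2}$$

$$\partial_jw_i=f_{ij}(x,w)\qquad(1\le i,j\le n). \tag{S3}$$

The main theorem of that paper is the necessary and sufficient existence condition [ALP, Theorem 4.4]. We prove it in the following slightly stronger form.

**Theorem 1.**

(i) *A map $\xi\in W^{2,1}_{\rm loc}(\Omega;\mathbb R^n)$ solves (P) a.e. if and only if $(\xi,\nabla\xi)$ solves (S1)–(S3) a.e. In particular, (P) has a bilipschitz $W^{2,2}$ solution if and only if (S1)–(S3) has a solution with $\xi$ bilipschitz and $w\in W^{1,2}$.*

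(ii) *Let $\Omega$ be simply connected. Suppose that $w,w^{-1}\in L^\infty_{\rm loc}$ and that (S3) holds in distributions. Then:*

- (a) *$w=\nabla\xi$ for a smooth local diffeomorphism $\xi$.*
- (b) *For every local inverse $\zeta$ of $\xi$, the metrics $G\circ\zeta$ and $(\nabla\zeta)^T(\tilde G\circ\zeta)\nabla\zeta$ have the same Christoffel symbols.*
- (c) *If (S1) holds at one point, then it holds throughout $\Omega$, so $\xi$ solves (P).*

In [ALP], part (i) is stated for bilipschitz $W^{2,2}$ maps, and part (c) assumes that $\xi$ is globally invertible.

### Previous proofs

The only proofs I know for variable $G$ are the two in [ALP]. Both pass through the metric $G\circ\xi^{-1}$ on the unknown domain $\xi(\Omega)$.

The first proof obtains necessity from the transformation law for the Christoffel symbols of that metric, using the chain rule for bilipschitz changes of variables (Lemma 4.1). It then converts the result back to $\Omega$ (Corollary 4.3). Sufficiency needs a separate calculation with the second derivatives of $\xi^{-1}$, followed by a parallel transport lemma on $\xi(\Omega)$ (Lemma 4.5).

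The second proof (Remarks 5.2 and 5.3) transforms the symbols of the first kind, then those of the second kind, and then eliminates $\xi^{-1}$. Reversing these steps shows that $w^TGw$ and $\tilde G$ have the same Christoffel symbols, and Lemma 4.5 again finishes the argument.

### What is new

All these transformation calculations are replaced by identity (2) below. It holds for every invertible matrix field, whether or not that field is a gradient or satisfies (S1), and so it serves for both directions. Its proof uses one contraction and the product rule. The inverse map appears only in (b), whose statement mentions it.

Two ingredients are classical. The index permutation in Lemma 2 is the usual uniqueness argument for the Levi-Civita connection, also used in [ALP]. When $G=I$, comparing $w^Tw$ with $\tilde G$ through a common linear system is a standard step in recovering an immersion from its metric; see [CL].

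Section 2 is the complete proof of Theorem 1. Sections 3 and 4 treat the other two existence criteria of [ALP]. The thin-film limit in that paper is a separate result and is not considered here. No result of [ALP] is used in any proof.

## 2. Proof of Theorem 1

Let $\tilde\nabla$ be the Levi-Civita connection of $\tilde G$. On a matrix field $H$, viewed as a bilinear form, it acts by

$$(\tilde\nabla_jH)_{ik}=\partial_jH_{ik}-\tilde\Gamma^m_{ij}H_{mk}-\tilde\Gamma^m_{kj}H_{im},$$

and $\tilde\nabla\tilde G=0$. For vectors $p,q$, put

$$\langle p,q\rangle=p^TGq,\qquad \langle p,q\rangle_j=p^T(\partial_jG)q.$$

**Lemma 2.** *Let $w\in W^{1,1}_{\rm loc}$ with $w,w^{-1}\in L^\infty_{\rm loc}$. Put*

$$H=w^TGw,\qquad R_{ijk}=\langle\partial_jw_i-f_{ij},\,w_k\rangle .$$

*Then, almost everywhere,*

$$R_{ijk}+R_{kji}=(\tilde\nabla_jH)_{ik}. \tag{2}$$

*Consequently, (S3) holds if and only if $\partial_jw_i=\partial_iw_j$ for all $i,j$ and $\tilde\nabla H=0$.*

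*Proof.* Pair (1) with $w_k$ and use $W^t_mw^m_k=\delta^t_k$:

$$\langle f_{ij},w_k\rangle=\tilde\Gamma^m_{ij}H_{mk}-\tfrac12\langle w_i,w_k\rangle_j-\tfrac12\big[\langle w_j,w_k\rangle_i-\langle w_j,w_i\rangle_k\big].$$

The square bracket is skew in $i,k$. Hence

$$\langle f_{ij},w_k\rangle+\langle f_{kj},w_i\rangle=\tilde\Gamma^m_{ij}H_{mk}+\tilde\Gamma^m_{kj}H_{im}-\langle w_i,w_k\rangle_j .$$

Subtract this from the product rule

$$\langle\partial_jw_i,w_k\rangle+\langle\partial_jw_k,w_i\rangle=\partial_jH_{ik}-\langle w_i,w_k\rangle_j$$

to obtain (2).

If (S3) holds, then $R=0$, so $\tilde\nabla H=0$. Also $\partial_jw_i=f_{ij}=f_{ji}=\partial_iw_j$.

Conversely, these two conditions give $R_{ijk}=R_{jik}=-R_{kij}$. Thus a cyclic shift of the indices changes the sign of $R$. Three shifts give $R=-R$, so $R=0$. Since the $w_k$ form a basis, (S3) follows. ∎

*Proof of Theorem 1.* (i) Let $\xi$ solve (P) and put $w=\nabla\xi$. Then (S1) and (S2) hold. By (S1), both $w$ and $w^{-1}=\tilde G^{-1}w^TG$ are locally bounded. The field $w$ is curl-free and $\tilde\nabla H=\tilde\nabla\tilde G=0$, so Lemma 2 gives (S3). Conversely, (S1) and (S2) together are (P).

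(ii) The right side of (S3) is locally bounded, so $w$ has a locally Lipschitz representative. This representative is invertible everywhere, because $|\det w|$ is locally bounded below. By (S3), $w\in C^k$ implies $w\in C^{k+1}$ for every $k\ge0$. Hence $w$ is smooth.

By Lemma 2, $w$ is curl-free and $\tilde\nabla H=0$. Since $\Omega$ is simply connected, $w=\nabla\xi$, and the inverse function theorem gives (a).

The connection $\tilde\nabla$ is torsion-free and preserves the metric $H$, so it is the Levi-Civita connection of both $H$ and $\tilde G$. The pullbacks $\zeta^*H$ and $\zeta^*\tilde G$ therefore also share their Levi-Civita connection. Since $(w\circ\zeta)\nabla\zeta=I$, we have $\zeta^*H=G\circ\zeta$. This proves (b).

Finally, $H-\tilde G$ is parallel, so its $\tilde G$-norm is constant on $\Omega$. If it vanishes at one point, it vanishes everywhere. This proves (c). ∎

**Remarks.**

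1. The smoothness argument is local, so the solutions in (i) are smooth too. Suppose that $\Omega$ is bounded and the metrics are smooth and positive definite on $\overline\Omega$. Then (S1) bounds $w$ and $w^{-1}$. By (S3), each derivative of $w$ is a polynomial in their entries with bounded coefficients. Since $\nabla\zeta=w^{-1}\circ\zeta$, all derivatives of $\xi$ and of its local inverses are bounded. This recovers [ALP, Corollary 4.2].

2. Non-injective solutions do occur. On the disc $|x|<4$ in $\mathbb R^2=\mathbb C$, take $G=I$, $\tilde G=e^{2x_1}I$ and $\xi=e^{x_1+ix_2}$.

## 3. The algebraic criterion

Let $f_j$ be the matrix with columns $f_{1j},\dots,f_{nj}$, so that (S3) reads $\partial_jw=f_j(x,w)$. Differentiating a function $\phi(x,w)$ in $x_j$ and substituting (S3) amounts to applying the vector field

$$X_j\phi=\partial_{x_j}\phi+D_w\phi\,[f_j].$$

Put $F_{jk}=X_kf_j-X_jf_k$. Let $\mathcal F_N$ be the set of entries of all the matrices $X_{\alpha_m}\cdots X_{\alpha_1}F_{jk}$ with $0\le m\le N$.

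**Theorem 3** ([ALP, Theorem 8.1], following [A]). *Let $z_0=(x_0,w_0)$ satisfy $w_0^TG(x_0)w_0=\tilde G(x_0)$. Let $\Phi=(\Phi^1,\dots,\Phi^M)$ have components in $\mathcal F_N$, with $\Phi(z_0)=0$ and $\operatorname{rank}D_w\Phi(z_0)=M$. Suppose that, near $z_0$, every member of $\mathcal F_{N+1}$ vanishes on $\Sigma=\{\Phi=0\}$.*

*Then (S3) has a solution on a ball about $x_0$ with $w(x_0)=w_0$, and this solution is the gradient of a solution of (P).*

In [ALP] the same hypothesis is expressed by writing $\Sigma$ as a graph. The proof below avoids graph coordinates. Its two ideas are known: restriction to $\Sigma$, as in [B, Appendix], and integration along rays, as in [PT, Section 2]. I claim no novelty for them.

*Proof.* Near $z_0$, the set $\Sigma$ is a submanifold. The components of $X_j\Phi$ lie in $\mathcal F_{N+1}$, so they vanish on $\Sigma$. Thus every $X_j$ is tangent to $\Sigma$.

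For small $v\in\mathbb R^n$, the integral curve of $v^kX_k$ starting at $z_0$ therefore exists and stays in $\Sigma$ for $0\le t\le1$. It depends smoothly on $v$ and has the form $z=(x_0+tv,u(t,v))$, where

$$\partial_tu=v^kf_k(z),\qquad u(0,v)=w_0 .$$

Set $e_j=\partial u/\partial v^j-t f_j(z)$. Then $e_j=0$ at $t=0$, and

$$\begin{aligned}\partial_te_j&=f_j+v^k\big(t\,\partial_{x_j}f_k+D_wf_k[e_j+tf_j]\big)-f_j-t\,v^kX_kf_j\\&=v^kD_wf_k[e_j]-t\,v^kF_{jk}(z).\end{aligned}$$

The last term vanishes because $z\in\Sigma$. Uniqueness for linear ordinary differential equations gives $e_j\equiv0$. At $t=1$, this says that $w(x_0+v):=u(1,v)$ solves (S3). Also $w(x_0)=w_0$, so Theorem 1(ii) applies. ∎

## 4. The variational criterion

In this section $\Omega$ is a bounded Lipschitz domain. The metrics need only be measurable, with eigenvalues in $[\Lambda^{-1},\Lambda]$ for some $\Lambda\ge1$. For $\xi\in W^{1,2}(\Omega;\mathbb R^n)$, let

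$$E(\xi)=\int_\Omega\operatorname{dist}^2\big(G^{1/2}\,\nabla\xi\,\tilde G^{-1/2},SO(n)\big)\,dx .$$

Then $E(\xi)=0$ exactly when (P) and $\det\nabla\xi>0$ hold a.e.

**Theorem 4.**

(a) *$\inf E=0$ if and only if $E(\xi)=0$ for some $\xi$.*

(b) *If the metrics are locally Lipschitz, every such $\xi$ lies in $W^{2,2}_{\rm loc}$. If they are smooth, then $\xi$ is smooth and $\nabla\xi$ solves (S3).*

This contains [ALP, Theorem 2.4], which assumes Lipschitz metrics in (a). The proof there follows [LP]. After truncation, it solves a Dirichlet problem for an elliptic system, uses interior $W^{2,2}$ estimates for compactness, and uses Schauder theory for smoothness. For maps between fixed manifolds, [KMS] gives a proof by Young measures and harmonic map regularity.

Here one inequality gives both compactness and the first extra derivative, and Theorem 1 supplies the remaining derivatives. The use of Piola's identity for rigidity goes back to Reshetnyak; see [FJM]. Applying null Lagrangians to difference quotients follows Šverák [S]. The truncation is the standard maximal-function construction [AF, FJM].

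Besides basic Sobolev theory and McShane's extension of Lipschitz maps, we use two standard facts.

- **Piola's identity** [C, Lemma 3.3]. If $u,\varphi$ are Lipschitz and $\varphi$ has compact support, then $\int\operatorname{cof}\nabla u:\nabla\varphi=0$.
- **Maximal function estimates** (see [BH]). Let $\mathcal M$ be the Hardy–Littlewood maximal operator, with functions extended by zero outside $\Omega$. Then $|\{\mathcal Mg>1\}|\le C_n\|g\|_{L^1}$. If $u\in W^{1,1}(\Omega)$ and $B$ is a ball with $5B\subset\Omega$, then for all $x,y\in B$ outside a null set,
$$|u(x)-u(y)|\le C_n|x-y|\big(\mathcal M|\nabla u|(x)+\mathcal M|\nabla u|(y)\big).$$

Put

$$K(x)=G(x)^{-1/2}SO(n)\,\tilde G(x)^{1/2},\qquad d_u(x)=\operatorname{dist}(\nabla u(x),K(x)).$$

Then $E(u)$ is comparable to $\int d_u^2$, and $|\nabla u|\le C+d_u$. Below, $\|\cdot\|$ is the $L^2$ norm.

**Lemma 5.** *Let $u,v$ be $L$-Lipschitz maps from a ball $B\subset\Omega$ to $\mathbb R^n$, and let $\eta\in C_c^\infty(B)$. Then, with $C=C(n,\Lambda,L)$,*

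$$\|\eta(\nabla u-\nabla v)\|\le C\big(\|\eta d_u\|+\|\eta d_v\|+\|(u-v)\otimes\nabla\eta\|\big). \tag{3}$$

*Proof.* Let $a=(\det\tilde G/\det G)^{1/2}$, and define the $x$-dependent linear map $AP=a\,GP\tilde G^{-1}$. It satisfies

$$AP:P=a\,|G^{1/2}P\tilde G^{-1/2}|^2\ge c|P|^2 .$$

For $P\in K(x)$ we have $\operatorname{cof}P=(\det P)P^{-T}=AP$. Put $\psi=u-v$ and $Z=\operatorname{cof}\nabla u-\operatorname{cof}\nabla v$. Since $\operatorname{cof}$ and $A$ are Lipschitz on bounded sets, uniformly in $x$, and agree on $K(x)$,

$$|Z|\le C|\nabla\psi|,\qquad |A\nabla\psi-Z|\le C(d_u+d_v).$$

Piola's identity with $\varphi=\eta^2\psi$ now gives

$$\begin{aligned}c\|\eta\nabla\psi\|^2&\le\int\eta^2(A\nabla\psi-Z):\nabla\psi-2\int\eta\,Z:(\psi\otimes\nabla\eta)\\&\le C\|\eta\nabla\psi\|\big(\|\eta d_u\|+\|\eta d_v\|+\|\psi\otimes\nabla\eta\|\big).\end{aligned}$$

This proves (3). ∎

*Proof of Theorem 4.* (a) One direction is trivial. For the other, let $E(\xi_k)\to0$, so that $d_k:=d_{\xi_k}\to0$ in $L^2$. After subtracting constants and passing to a subsequence, $\xi_k\rightharpoonup\xi$ in $W^{1,2}$.

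Fix a ball $B$ with $5B\subset\Omega$, and let $S_k=B\cap\{\mathcal Md_k\le1\}$. By the maximal function estimates, $|B\setminus S_k|\to0$, and $\xi_k$ is Lipschitz on $S_k$ minus a null set, uniformly in $k$. Extend these restrictions to uniformly Lipschitz maps $u_k$ on $B$. Since $\nabla u_k=\nabla\xi_k$ a.e. on $S_k$,

$$\int_B|\nabla u_k-\nabla\xi_k|^2\le C\int_{B\setminus S_k}(1+d_k^2)\longrightarrow0 .$$

Hence $d_{u_k}\to0$ and $\nabla u_k\rightharpoonup\nabla\xi$ in $L^2(B)$.

After subtracting constants, a subsequence of $u_k$ converges uniformly by Arzelà–Ascoli. Along this subsequence, (3) applied to $u_k,u_l$ shows that $\nabla u_k$ is Cauchy in $L^2_{\rm loc}(B)$. Its limit is $\nabla\xi$, so $d_\xi=0$ a.e. in $B$. Such balls cover $\Omega$, and therefore $E(\xi)=0$.

(b) The gradient of $\xi$ is bounded. On a ball $B\Subset\Omega$, apply (3) with $u=\xi$ and $v=\xi(\cdot+h)$ for small $h$. We have $d_u=0$ and $|u-v|\le C|h|$. Also $d_v\le C|h|$, because $\nabla v(x)\in K(x+h)$ and the fields $G^{-1/2},\tilde G^{1/2}$ are locally Lipschitz. Thus

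$$\|\eta(\nabla\xi(\cdot+h)-\nabla\xi)\|\le C_\eta|h|,$$

which gives $\xi\in W^{2,2}_{\rm loc}$. If the metrics are smooth, Theorem 1(i) gives (S3), and Theorem 1(ii), applied on balls, gives smoothness. ∎

In particular, for orientation-preserving Lipschitz solutions of (P), the second-derivative hypothesis in Theorem 1(i) is automatic.
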